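\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}{PROPOSITION}[section]
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{remark}{REMARK}[section]
\newtheorem{definition}{DEFINITION}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\begin{center}
{\large\bf An Asymptotic Reduction for a Singularly Perturbed Dirichlet Problem and Solutions Concentrating on Minimal Submanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct positive and sign changing solutions of $-\e^2\Delta u+u=|u|^{p-1}u$, with Dirichlet conditions in a smooth bounded domain $\Om\subset\R^n$, which concentrate on a prescribed minimal submanifold $K\subset\pa\Om$. The submanifold may have any dimension $k\ge1$, and $p$ is any exponent subcritical in dimension $n-k$. We assume a curvature inequality, whose weak form is necessary, and nondegeneracy modulo isometries. No symmetry is needed. The solutions exist for all small $\e$ outside a set whose density at $0$ vanishes to infinite order. We also find the leading term of their Morse index, and for spheres in an annulus we obtain infinitely many symmetry breaking bifurcations.
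\end{abstract}

{\bf AMS Classification:} 35J61, 35B25, 35B40, 35B32

\section{Introduction}

This paper is about solutions of
\begin{equation}\label{P}
\begin{cases}-\e^2\Delta u+u=|u|^{p-1}u&\text{in }\Om\subset\R^n,\\ u=0&\text{on }\pa\Om,\end{cases}
\end{equation}
which concentrate on a set of positive dimension as $\e\to0$. Here $\Om$ is a smooth bounded domain.

When $\Om$ is an annulus in $\R^{2m}$, Pacella and Srikanth \cite{PS} reduced the $O(m)\times O(m)$-invariant problem to one in $\R^{m+1}$. For $1<p<\frac{m+3}{m-1}$ they obtained positive and sign changing solutions concentrating on one or two $(m-1)$-spheres of the inner boundary, with Morse indices tending to infinity. We replace their exact reduction by an asymptotic one, which is available near any submanifold of any boundary.

Let $K\subset\pa\Om$ be a smooth closed embedded submanifold, possibly disconnected, of dimension $k\in\{1,\dots,n-1\}$. Put $N=n-k$. Throughout the paper
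\begin{equation}\label{sub}
1<p<\frac{N+2}{N-2}\quad\text{if }N\ge3,\qquad p>1\quad\text{if }N\le2 .
\end{equation}
This is exactly the range in which $-\Delta w+w=w^p$ has a positive decaying solution $w=w(|\cdot|)$ in $\R^N$. We denote by $\nu$ the inner unit normal of $\pa\Om$, by $NK$ the normal bundle of $K$ in $\pa\Om$, and by $J$ the Jacobi operator of $K$ in $\pa\Om$. We set
$$h=\dv_K\nu=\sum_{a=1}^k\langle\pa_{e_a}\nu,e_a\rangle,\qquad (e_a)\text{ an orthonormal basis of }T_yK .$$
Fix a locally constant sign $s:K\to\{\pm1\}$ and a compact group $G$ of isometries preserving $\Om$, $K$ and $s$. The group may be trivial. Our assumptions are:
\begin{itemize}
\item[(K1)] $K$ is minimal in $\pa\Om$;
\item[(K2)] $h>0$ on $K$;
\item[(K3)] every $G$-invariant solution of $JY=0$ is the normal component of a Killing field of $\R^n$ tangent to $\pa\Om$.
\end{itemize}
Condition (K3) holds in particular if $J$ is invertible. For $k=n-1$, both (K1) and (K3) are void.

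\begin{theorem}\label{T1}
Assume \eqref{sub} and (K1)--(K3). There are $\e_0>0$ and a set $E\subset(0,\e_0)$ with
$$|E\cap(0,d)|=O(d^m)\quad\text{as }d\to0,\ \text{ for every }m,$$
such that \eqref{P} has a $G$-invariant solution $u_\e$ for each $\e\in(0,\e_0)\setminus E$, with the following properties.

(i) As $\e\to0$, $u_\e-s\,w(\operatorname{dist}(\cdot,K_\e)/\e)\to0$ uniformly in $\Om$, where $s$ is the sign of the nearest component of $K$ and
$$K_\e=\{q_\e(y)+\e t_\e(y)\,\nu(q_\e(y)):y\in K\}.$$
The maps $q_\e:K\to\pa\Om$ converge smoothly to the inclusion and, uniformly on $K$,
\begin{equation}\label{dist}
t_\e=\frac12\log\frac1\e-\frac{N-1}4\log\log\frac1\e-\frac12\log h+c_{N,p}+o(1).
\end{equation}

(ii) If $s\equiv1$, then $u_\e>0$. In general $u_\e$ has at most as many nodal domains as $K$ has components.

(iii) If each orbit of $G$ in $K$ is a union of components of $K$, then one can take $E=\emptyset$.
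\end{theorem}

Proposition \ref{nec} shows that (K1) and $h\ge0$ are necessary for this type of concentration. Condition (K2) holds automatically on the boundary of a uniformly convex hole. For an annulus $A=\{R_1<|x|<R_2\}\subset\R^n$ we get the following.

\begin{theorem}\label{T2}
Let $\Om=A$ and assume \eqref{sub}. Theorem \ref{T1} applies to every closed embedded minimal submanifold of $\{|x|=R_1\}$ whose Jacobi fields are all induced by rotations. Moreover, for all small $\e$, there exist:

(i) positive solutions concentrating on a great $k$-sphere of $\{|x|=R_1\}$, for $1\le k\le n-1$;

(ii) positive solutions concentrating on a minimal Clifford product $S^{k_1}\times S^{k_2}$ in $\{|x|=R_1\}$, for $k_1,k_2\ge1$ and $k=k_1+k_2\le n-2$;

(iii) solutions with exactly two nodal domains, whose positive and negative parts concentrate on two orthogonal great $k$-spheres of $\{|x|=R_1\}$, for $2k+2\le n$.
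\end{theorem}

The concentration theorem of \cite{PS} corresponds to $n=2m$, $k=m-1$ in (i) and (iii). The first assertion covers the Lawson surfaces $\xi_{g,1}$, $g\ge2$, whose Jacobi fields all come from rotations \cite{KW}. So in a four-dimensional annulus, for every $p>1$, positive solutions concentrate on surfaces of every genus.

Several other results on \eqref{P} are known in symmetric domains. Radial layers were constructed in \cite{AMN}, and solutions concentrating on circles in $\R^4$ in \cite{RS}. Positive solutions concentrating on spheres near the boundary were found by Dancer and Yan \cite{DY} in rotationally invariant domains, and by Santra and Wei \cite{SW} in annuli of any dimension. Sign changing solutions are studied in \cite{CM,LWZ}, and the reduction of \cite{PS} was recently applied to systems in \cite{ZZZ}. To our knowledge, all earlier constructions of such layers for \eqref{P} use a continuous symmetry.

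Without symmetry, the closest results concern the Neumann problem. They are due to Malchiodi and Montenegro \cite{MMo} for $k=n-1$, and to Mahmoudi and Malchiodi \cite{MM} for nondegenerate minimal submanifolds of $\pa\Om$. See also \cite{DMM} for a nearly critical Lane--Emden problem. Theorem \ref{T1} is the Dirichlet counterpart of \cite{MMo,MM}. From these papers we take the general plan: build approximate solutions of arbitrary order, and avoid resonances by differentiating eigenvalues with respect to $\e$. The way we dispose of Killing fields is the balancing argument familiar from gluing constructions such as \cite{Kap}.

The Dirichlet condition brings two new difficulties. The layer detaches from the boundary, and its distance \eqref{dist} is fixed by a balance between curvature and an exponentially small repulsion. Also, the linearized operator has an additional family of small eigenvalues, of order $\e$, coming from translations along $\nu$.

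Our last theorem gives the rate of growth of the Morse index $m(u_\e)$. It also establishes, for our branch, the bifurcations that were expected in \cite{PS}. Let $-\Lambda$ be the negative eigenvalue of $-\Delta+1-pw^{p-1}$ in $\R^N$, and let $B^k$ be the unit ball of $\R^k$.

\begin{theorem}\label{T3}
(i) The solutions of Theorem \ref{T1} satisfy
$$\lim_{\e\to0}\e^k\,m(u_\e)=(2\pi)^{-k}\,|B^k|\,\Lambda^{k/2}\operatorname{Vol}(K).$$

(ii) For $1\le k\le n-2$, the solutions of Theorem \ref{T2}(i) can be chosen to form a continuous curve of $O(k+1)\times O(n-k-1)$-invariant solutions. There is a sequence $\e_j\to0$ at which positive solutions that are not $O(k+1)$-invariant bifurcate from this curve.
\end{theorem}

\begin{remark}
We do not know whether $E$ can be removed in general; the same kind of restriction occurs in \cite{MMo,MM}. We do not treat the case in which $h\ge0$ has zeros. Nor do we claim that our solutions coincide with those obtained by minimization in \cite{PS}.
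\end{remark}

Section 2 collects facts on the ground state and on Fermi coordinates. Section 3 carries out the reduction. In Section 4 we study the linearized operator and prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 5.

\section{Ground states and Fermi coordinates}

We write $f(u)=|u|^{p-1}u$. The symbol $O^*(\e^a)$ means $O(\e^{a-\delta})$ for every $\delta>0$, and $o^*(1)$ means $O(\e^c)$ for some $c>0$. Thus $O^*(1)\,o^*(1)=o^*(1)$.

We use the following classical facts (see \cite{Kw,NT}). The positive radial solution $w$ is unique, and
$$w(r)\sim c\,r^{-(N-1)/2}e^{-r},\qquad w'/w\to-1\qquad\text{as }r\to\infty.$$
By the equation, $|\pa^\alpha w|\le C_\alpha w$ for all $\alpha$. The operator $-\Delta+1-f'(w)$ has exactly one negative eigenvalue $-\Lambda$. It is simple, with a radial, exponentially decaying, $L^2$-normalized eigenfunction $Z_0$. The kernel is spanned by $\pa_1w,\dots,\pa_Nw$, and the rest of the spectrum is bounded below by a positive constant. Put
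$$\gamma=\int_{\R^N}(\pa_1w)^2,\qquad \kappa(t)=2\int_{\R^{N-1}}(\pa_Nw)^2(z',t)\,dz' .$$
Laplace's method gives, as $t\to\infty$,
$$\kappa(t)\sim c'\,t^{-(N-1)/2}e^{-2t},\qquad \kappa'/\kappa\to-2,\qquad|\kappa^{(j)}|\le C_j\kappa .$$
By (K2) we can therefore define a large number $t_*=t_*(\e,y)$ by
\begin{equation}\label{tstar}
\kappa(t_*)=\e\gamma h(y).
\end{equation}
It has the expansion \eqref{dist}, and its derivatives of positive order in $(\log\e,y)$ are bounded.

For a small section $\Psi$ of $NK$ let $q_\Psi(y)=\exp_y\Psi(y)$, with the exponential map of $\pa\Om$, and let $K_\Psi=q_\Psi(K)$. We identify $N_yK$ with the normal space of $K_\Psi$ at $q_\Psi(y)$ through the isometric part of the orthogonal projection of the first onto the second. Define coordinates near $K$ by
$$F_\Psi(y,x)=q+x_N\nu(q),\qquad q=\exp_{q_\Psi(y)}x',\qquad x=(x',x_N)\in N_yK\times[0,\infty).$$
The map $F_\Psi$ depends smoothly on the $1$-jet of $\Psi$, and it is $G$-equivariant if $\Psi$ is invariant. We use finitely many charts of $K$ with orthonormal frames of $NK$. The indices $a,b$ refer to $y$, while $i,j<N$ refer to $x'$ unless stated otherwise.

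Let $H_\Psi$ be the mean curvature vector of $K_\Psi$ in $\pa\Om$, viewed as a section of $NK$, and let $h_\Psi=\dv_{K_\Psi}\nu$. By (K1), $H_0=0$. The linearizations at $\Psi=0$ of $H_\Psi$ and $h_\Psi$ are $-J$ and a first order operator $h'$.

\begin{lemma}\label{lap}
In the coordinates $(y,z)$, $x=\e z$, we have $\e^2\Delta=\Delta_z+\e B+\e^2R$, where
$$B=-2z_N\,\nu_{ij}\,\pa_i\pa_j-(H_\Psi)_i\,\pa_i+(\dv_{\pa\Om}\nu)\,\pa_N$$
and $\nu_{ij}=\langle\pa_{e_i}\nu,e_j\rangle$, all evaluated on $K_\Psi$. The operator $R$ is a combination of $\pa_N$ and of derivatives of order at most two in $(y,z')$. Its coefficients are polynomials in $z$ times smooth functions of $y$, $\e z$ and the $3$-jet of $\Psi$. For $w_t(z)=w(z-te_N)$,
\begin{equation}\label{proj}
\int_{\R^N}Bw_t\,\pa_iw_t\,dz=-\gamma(H_\Psi)_i,\qquad\int_{\R^N}Bw_t\,\pa_Nw_t\,dz=\gamma h_\Psi .
\end{equation}
\end{lemma}

\begin{proof}
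If $g_0$ is the metric of $\pa\Om$, the Euclidean metric is
$$g=dx_N^2+g_0\big((I+x_Nd\nu)\,\cdot\,,(I+x_Nd\nu)\,\cdot\,\big),$$
and $(y,x')$ are Fermi coordinates of $K_\Psi$ for $g_0$. Hence $g^{NN}=1$, $g^{Na}=g^{Ni}=0$, and
$$g^{ij}=\delta_{ij}-2x_N\nu_{ij}+O(|x|^2),\qquad g^{ai}=O(|x|),$$
$$\Delta x_i=-(H_\Psi)_i+O(|x|),\qquad\Delta x_N=\dv_{\pa\Om}\nu+O(|x|).$$
This gives the expansion. The first identity in \eqref{proj} follows from parity in $z'$. For the second, two integrations by parts give $\int z_N\,\pa_i\pa_jw_t\,\pa_Nw_t=\frac\gamma2\delta_{ij}$, and $\dv_{\pa\Om}\nu-\sum_i\nu_{ii}=h_\Psi$.
\end{proof}

The next proposition explains (K1) and (K2). Its hypothesis is satisfied by the solutions that we construct, because $\int_{\R^N}(\frac12|\nabla w|^2+\frac12w^2-\frac{w^{p+1}}{p+1})=\gamma$ by Pohozaev's identity.

\begin{proposition}\label{nec}
Let $K\subset\pa\Om$ be any closed $k$-dimensional submanifold. Suppose that, for a sequence of solutions of \eqref{P}, the tensors
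$$\Theta_\e=\e^{-N}\Big[\Big(\frac{\e^2|\nabla u|^2+u^2}2-\frac{|u|^{p+1}}{p+1}\Big)I-\e^2\nabla u\otimes\nabla u\Big]$$
converge as measures on $\overline\Om$ to $\gamma\,\Pi_{TK}\,\mathcal H^k|_K$, where $\Pi_{TK}$ is the projection onto $TK$. Then $K$ is minimal in $\pa\Om$ and $h\ge0$.
\end{proposition}

\begin{proof}
Since $\dv\Theta_\e=0$, every smooth vector field $V$ satisfies
$$\int_\Om\Theta_\e:DV=\frac{\e^{2-N}}2\int_{\pa\Om}(\pa_\nu u)^2\,V\cdot\nu.$$
So $\int_K\dv_KV\ge0$ whenever $V\cdot\nu\ge0$ on $\pa\Om$. Taking $\pm V$ tangent to $\pa\Om$ gives minimality. Taking $V=g\nu$ with $g\ge0$ gives $h\ge0$.
\end{proof}

\section{Reduction to the normal half-spaces}

We consider families of functions depending on small $\e$, and possibly on finitely many auxiliary parameters $\tau_l\in[0,1]$. The letter $D$ denotes any composition of
$$\e\pa_\e,\qquad\pa_{\tau_l},\qquad\pa_{y_a},\qquad\pa_{z_i}\ \ (i<N).$$
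Note that $\pa_N$ is excluded. Put $\rho=|z-t_*e_N|$.

\begin{definition}
A family $g$ of functions or sections on $K$ is in $S^a$ if $Dg=O^*(\e^a)$ uniformly, for each $D$. A family $g(y,z)$, defined for $z_N\ge0$, is in $T^a$ if for each $D$ and each $\delta\in(0,1)$ the function $Dg$ is continuous and
$$|Dg|\le C_{D,\delta}\,\e^{a-\delta}e^{-(1-\delta)\rho}.$$
It is in $T_0^a$ if in addition $\pa_Ng\in T^a$ and $g=0$ for $z_N=0$.
\end{definition}

The auxiliary parameters turn estimates of size into contraction estimates.

\begin{lemma}\label{iter}
Let $\mathcal X^a$ and $\mathcal Y^a$ be any of these scales of spaces, and let $\sigma>0$. Let $\cT$ map $\mathcal X^a$ into $\mathcal Y^{a+\sigma}$, for any number of parameters, acting separately for each value of $(\e,\tau)$. If $g_0\in\mathcal X^a$ and $g_1-g_0\in\mathcal X^{a+b}$ with $b\ge0$, then $\cT g_1-\cT g_0\in\mathcal Y^{a+b+\sigma}$. In particular, if $\mathcal X=\mathcal Y$, then $\cT^{l+1}0-\cT^l0\in\mathcal X^{a+(l+1)\sigma}$.
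\end{lemma}

\begin{proof}
With a new parameter $\tau$, the family $g_\tau=g_0+\tau\e^{-b}(g_1-g_0)$ is in $\mathcal X^a$. Hence
$$\cT g_1-\cT g_0=\e^b\int_0^1(\pa_\tau\cT g_\tau)\big|_{\tau=r\e^b}\,dr\in\mathcal Y^{a+b+\sigma}.\qedhere$$
\end{proof}

Put $w_*=w_{t_*}$ and $L_*=-\Delta_z+1-f'(w_*)$. For $c=(c',c_N)\in NK\oplus\R$ we write $c\cdot\nabla w_*$, with the gradient taken in $z$.

\begin{lemma}\label{lin}
For $g\in T^a$ there are unique $\varphi\in T_0^a$ and $c\in S^a$ such that, on each half-space $\{z_N>0\}$,
$$L_*\varphi=g+c\cdot\nabla w_*,\qquad\int\varphi\,\nabla w_*\,dz=0 .$$
\end{lemma}

\begin{proof}
For solutions $\varphi\in H^1_0$ of the equation and large $t_*$, we claim that
$$\|\varphi\|_{H^1}+|c|\le C\Big(\|g\|_{L^2}+\Big|\int\varphi\nabla w_*\Big|\Big).$$
Testing with cut-offs of $\nabla w_*$ gives $|c|\le C\|g\|_{L^2}+o(1)\|\varphi\|_{H^1}$. If the claim failed, a normalized sequence, translated by $t_*e_N$, would converge weakly to an element of the kernel of $-\Delta+1-f'(w)$ orthogonal to $\nabla w$, that is, to $0$. Then $\int f'(w_*)\varphi^2\to0$, and the equation would give $\|\varphi\|_{H^1}\to0$, a contradiction. Existence and uniqueness follow by Fredholm theory.

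Outside a fixed ball $\{\rho\le C_\delta\}$ we have $f'(w_*)<1$ and $L_*e^{-(1-\delta)\rho}\ge c_\delta e^{-(1-\delta)\rho}$. The maximum principle and local estimates up to the boundary give
$$\sup e^{(1-\delta)\rho}(|\varphi|+|\nabla_z\varphi|)+|c|\le C_\delta\Big(\sup e^{(1-\delta)\rho}|g|+\Big|\int\varphi\nabla w_*\Big|\Big).$$
The operators $D$ preserve the boundary condition. So $D\varphi$ solves a problem of the same form, with data consisting of $Dg$ and lower order derivatives of $\varphi$ and $c$. The lemma follows by induction, using difference quotients.
\end{proof}

Fix an integer $M\ge10$ and set $\sigma=\frac1{12}\min(p-1,1)$. Let $\chi_0$ be a smooth nonincreasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\chi=\chi_0\Big(\frac\rho{2M|\log\e|}\Big),\qquad\hat\chi=\chi_0\Big(\frac\rho{M|\log\e|}\Big).$$
Given $\theta,\Psi\in S^\sigma$, define
$$t=t_*+\theta,\qquad U=w_t-w_{-t}\in T_0^0,$$
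$$\cE(u)=-\Delta_zu+u-\chi\big[f(u)+\e Bu+\e^2Ru\big].$$
On $\supp\hat\chi$, $\cE$ is the operator of \eqref{P}. For $u=U+\varphi$ we have $\cE(u)=L_*\varphi-\cN(\varphi)$, where
$$\cN(\varphi)=\chi\big[f(u)+\e Bu+\e^2Ru\big]-f(w_t)+f(w_{-t})-f'(w_*)\varphi .$$

\begin{lemma}\label{non}
If $\varphi\in T_0^{2\sigma}$, then $\cN(\varphi)\in T^{3\sigma}$. Moreover, on $\supp\chi$,
\begin{equation}\label{rel}
u=(1+o^*(1))U,\qquad|Du|+\min(z_N,1)\,|\pa_Nu|=O^*(1)\,U,
\end{equation}
and on the core $\{\rho\le t_*/2\}$,
\begin{equation}\label{core}
u=(1+\vartheta)w_t,\qquad|D\vartheta|+|\pa_ND\vartheta|=O^*(\e^{2\sigma}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_\pm=|z\mp te_N|$. On $\supp\chi$ we have
$$\rho_--\rho_+=\frac{4tz_N}{\rho_++\rho_-}\ge cz_N .$$
Since $-w'/w\ge c$ for $r\ge1$, it follows that $U\ge c\min(z_N,1)\,w_t$ there. Every $g\in T_0^a$ satisfies $|Dg|\le C\e^{a-\delta}\min(z_N,1)e^{-(1-\delta)\rho}$, and $e^{\delta\rho}\le\e^{-4M\delta}$ on $\supp\chi$. So $Dg=O^*(\e^a)U$ on $\supp\chi$, which gives \eqref{rel}. In particular $Df(u)=O^*(1)U^p$ there, although $f$ need not be smooth at $0$. In the core, $w_{-t}/w_t=O^*(e^{-2t+2\rho})=O^*(\e^{1/2})$, and likewise for the derivatives. This gives \eqref{core}.

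By Lemma \ref{lap}, $\chi(\e Bu+\e^2Ru)\in T^1$. Where $\rho\ge t_*/2$, each of the other four terms of $\cN$, and each of its derivatives $D$, is bounded by
$$C\e^{-\delta}e^{-(p-\delta)\rho}\le O^*(\e^{(p-1)/4})\,\e^{-\delta}e^{-(1-\delta)\rho},$$
and $(p-1)/4\ge3\sigma$. In the core, the sum of these four terms is
$$w_t^p\big[(1+\vartheta)^p-1-p\vartheta\big]-f'(w_t)w_{-t}+f(w_{-t})+\big[f'(w_t)-f'(w_*)\big]\varphi .$$
This is $O^*(\e^{3\sigma})e^{-\rho}$, together with all its derivatives $D$.
\end{proof}

Put $\alpha=-h\,\kappa'(t_*)/\kappa(t_*)$. Then $\alpha,\alpha^{-1}\in S^0$ and $\alpha\to2h$ uniformly. The following proposition reduces \eqref{P} to a system on $K$.

\begin{proposition}\label{red}
To $\theta,\Psi\in S^\sigma$ one can associate $\varphi\in T_0^{2\sigma}$ and $c$, separately for each $(\e,\tau)$ and $G$-equivariantly, so that $u=U+\varphi$ satisfies $\cE(u)-c\cdot\nabla w_*\in T^M$ and
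\begin{equation}\label{c}
c'=\e(-J\Psi+r'),\qquad c_N=\e(-\alpha\theta-h'\Psi+r_N),\qquad r',r_N\in S^{2\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi^0=0$, and let $(\varphi^{l+1},c^{l+1})$ be given by Lemma \ref{lin} with $g=\cN(\varphi^l)$. By Lemmas \ref{iter} and \ref{non},
$$\cE(U+\varphi^{l+1})-c^{l+1}\cdot\nabla w_*=\cN(\varphi^l)-\cN(\varphi^{l+1})\in T^M$$
for some $l$ depending only on $M$ and $\sigma$. We stop there.

To find $c$, multiply by $\pa_ju$, $1\le j\le N$, and integrate over the half-space. Integration by parts gives
$$\int\big(-\Delta_zu+u-\chi f(u)\big)\pa_ju=\frac{\delta_{jN}}2\int_{z_N=0}(\pa_Nu)^2+\int\pa_j\chi\,\frac{u^{p+1}}{p+1}.$$
The last term is in $S^M$. On $\{z_N=0\}$ we have $\pa_NU=2\pa_Nw_t$ and $e^{-2\rho}\le e^{-2t_*}=O^*(\e)$. So the boundary term is $\delta_{jN}\kappa(t)$ modulo $S^{1+2\sigma}$. Next, $\e\int\chi\,Bu\,\pa_ju$ equals $\e\int_{\R^N}Bw_t\,\pa_jw_t$ modulo $S^{1+2\sigma}$, and the term containing $R$ is in $S^2$. Finally, the matrix $\int\nabla w_*\otimes\nabla_zu$ is $\gamma I$ modulo $S^\sigma$. By \eqref{proj},
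$$(\gamma I+S^\sigma)\,c=\big(\e\gamma H_\Psi,\ \kappa(t)-\e\gamma h_\Psi\big)+S^{1+2\sigma}.$$
By Taylor's formula and \eqref{tstar}, modulo $S^{2\sigma}$ we have
$$H_\Psi=-J\Psi,\qquad h_\Psi=h+h'\Psi,\qquad\frac{\kappa(t)}{\e\gamma}=h-\alpha\theta.$$
Thus the right hand side of the system is in $S^{1+\sigma}$, and \eqref{c} follows.
\end{proof}

Let $\cJ$ be the space of $G$-invariant Jacobi fields. On invariant sections, let $J^{-1}$ be the inverse of $J$ on $\cJ^\perp$, extended by zero on $\cJ$. By (K3) and averaging over $G$, there is a space $\mathfrak X$ of invariant Killing fields tangent to $\pa\Om$ such that $\Xi\mapsto\Xi^\perp$ maps $\mathfrak X$ isomorphically onto $\cJ$. These fields annihilate the distance from $\pa\Om$. Hence $\e\,\Xi\cdot\nabla$ contains only derivatives in $(y,z')$, and on $\supp\chi$ it equals $\Xi^\perp\cdot\nabla_{z'}$ up to coefficients $o^*(1)$. Integration by parts shows that, for $u\in H^2\cap H^1_0\cap L^\infty(\Om)$,
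\begin{equation}\label{kill}
\int_\Om\big(-\e^2\Delta u+u-f(u)\big)\,\Xi\cdot\nabla u=0 .
\end{equation}

\begin{proposition}\label{app}
There are $G$-invariant $\theta,\Psi\in S^\sigma$ for which $\cE(u)$ and all its derivatives in $(y,z')$ are $O^*(\e^M)$. The functions $\bar u=s\hat\chi u$ and $W=\hat\chi f'(u)$, extended by zero to $\Om$, satisfy
\begin{equation}\label{err}
\begin{gathered}
\|-\e^2\Delta\bar u+\bar u-f(\bar u)\|_\infty=O^*(\e^M),\\
\|W-f'(\bar u)\|_\infty=O^*(\e^{(p-1)M}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The map
$$(\theta,\Psi)\mapsto\big(\alpha^{-1}(r_N-h'J^{-1}r'),\ J^{-1}r'\big)$$
sends invariant pairs in $S^\sigma$ to invariant pairs in $S^{2\sigma}$. By Lemma \ref{iter}, finitely many iterations give a fixed point modulo $S^M$. Then \eqref{c} gives $c_N\in S^M$ and $c'-Y_\e\in S^M$, for some $Y_\e\in\cJ$.

The cut-off $\hat\chi$ only produces errors where $\rho\ge M|\log\e|$, and there $u$ and its first derivatives are $O^*(\e^M)$. This gives the second estimate in \eqref{err}. It also shows that
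$$-\e^2\Delta\bar u+\bar u-f(\bar u)=s\hat\chi\,Y_\e\cdot\nabla_{z'}w_*+O^*(\e^M).$$
Apply \eqref{kill} to $\bar u$, with $\Xi^\perp=Y_\e$. We get $(\gamma+o(1))\|Y_\e\|_{L^2}^2=O^*(\e^M)\|Y_\e\|_{L^2}$. Since $\cJ$ is finite dimensional, $Y_\e=O^*(\e^M)$ in every $C^l$ norm. The remaining assertions follow.
\end{proof}

From now on $\theta$, $\Psi$ and $u$ are those of Proposition \ref{app}, and
$$L=-\e^2\Delta+1-W$$
with Dirichlet conditions. For functions on $\Om$, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Om,\e^{-N}dx)$. On $K$, $\|\cdot\|$ is the usual $L^2$ norm. We need three kinds of test functions for $L$. For a section $Y$ of $NK$, let $\dot B_Y$ be the derivative of $B$ with respect to $\Psi$ in the direction $Y$.

\begin{lemma}\label{test}
The following estimates hold in the norm $\|\cdot\|$, with $v_\Xi,v\in H^2\cap H_0^1(\Om)$.

(i) For $\Xi\in\mathfrak X$, the function $v_\Xi=s\hat\chi\,\e\,\Xi\cdot\nabla u$ satisfies
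$$Lv_\Xi=O^*(\e^M)|\Xi|,\qquad v_\Xi=s\hat\chi\,\Xi^\perp\cdot\nabla_{z'}w_t+o^*(1)|\Xi| .$$

(ii) For $g\in L^2(K)$ there is $v$ with $\|v\|=O^*(1)\|g\|$ and
$$\e^{-1}Lv=\hat\chi\,g\,\pa_Nw_t+o^*(1)\|g\| .$$

(iii) For $Y\in H^3(NK)$ there is $v$ with $\|v\|=O^*(1)\|Y\|_{H^1}$ and
$$\e^{-2}Lv=\hat\chi\,\dot B_Yw_t+o^*(1)\|Y\|_{H^2}+O^*(\e)\|Y\|_{H^3}.$$
\end{lemma}

\begin{proof}
By the equation for $u$ and \eqref{rel}, $\pa_N^2Du$ is locally bounded for each $D$. This gives the required regularity. The errors caused by $\hat\chi$ carry a factor $O^*(\e^M)$, and we ignore them below.

(i) Since $\Xi$ commutes with $\Delta$, we have $\cE'(u)(\Xi\cdot\nabla u)=\Xi\cdot\nabla\cE(u)$ on $\supp\hat\chi$. Now use Proposition \ref{app}.

(ii) Apply Proposition \ref{red} to the family $(\theta+\tau\e^\sigma,\Psi)$, and let $v_0=-\e^{-\sigma}\pa_\tau u|_{\tau=0}$. Differentiating in $\tau$ and using \eqref{c}, we find
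$$v_0-\pa_Nw_t-\pa_Nw_{-t}\in T_0^\sigma,\qquad\cE'(u)v_0-\e\alpha\,\pa_Nw_*\in T^{1+\sigma}.$$
Let $\phi$ solve $-\e\Delta_K\phi+\alpha\phi=g$ on $K$. As $\alpha$ is bounded and bounded away from zero,
$$\|\phi\|+\e^{1/2}\|\nabla\phi\|+\e\|\nabla^2\phi\|\le C\|g\|.$$
Take $v=\phi(y)\hat\chi v_0$. Then
$$Lv=\phi\,L(\hat\chi v_0)-\e^2(\Delta\phi)\,\hat\chi v_0-2\e^2\nabla\phi\cdot\nabla(\hat\chi v_0).$$
On $\supp\hat\chi$ we have $\Delta\phi=\Delta_K\phi+o^*(1)|\nabla^2\phi|+O(|\nabla\phi|)$. Since $g^{ai}=O^*(\e)$ there, the last term has norm $O^*(\e^2)\|\nabla\phi\|$. Hence
$$\e^{-1}Lv=\hat\chi\,(\alpha\phi-\e\Delta_K\phi)\,\pa_Nw_t+o^*(1)\|g\|.$$

(iii) By density we may take $Y$ smooth. Keep $\e$ and the function $u(y,z)$ fixed, and transplant $u$ to $\Om$ by $F_{\Psi+\tau Y}$. Let $\mathbf Y$ be the velocity field of these maps at $\tau=0$. It annihilates $x_N$, and its components are linear in the $1$-jet of $Y$. Differentiating at $\tau=0$ the expression of Lemma \ref{lap}, we obtain on $\supp\hat\chi$
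$$\cE'(u)(\mathbf Y\cdot\nabla u)=\e\dot B_Yu+\e^2\dot R_Yu+\mathbf Y\cdot\nabla\cE(u).$$
The coefficients of $\dot B_Y$ are linear in the $2$-jet of $Y$, and those of $\dot R_Y$ are linear in its $3$-jet. So $v=\e\hat\chi\,\mathbf Y\cdot\nabla u$ has the stated properties.
\end{proof}

\section{Concentrating solutions and proof of Theorem \ref{T1}}

We first compare the bilinear form $Q$ of $L$, taken with respect to $\langle\cdot,\cdot\rangle$, with a model. Put $\zeta=z-te_N$ and regard $(y,\zeta)$ as a point of the bundle $NK\oplus\R$. Let $\nabla_y$ be the horizontal derivative given by the normal connection, and let $\|\cdot\|_0$ be the $L^2$ norm for $dy\,d\zeta$. Define
$$[\xi]^2=\|\e\nabla_y\xi\|_0^2+\|\nabla_\zeta\xi\|_0^2+\|\xi\|_0^2,\qquad Q_0(\xi)=[\xi]^2-\iint f'(w(\zeta))\,\xi^2 .$$

In the tube $\{|\zeta|\le2\e^{-1/2}\}$, the metric $\e^{-2}g$ differs from the model metric by a factor $1+o^*(1)$. By \eqref{rel} and \eqref{core}, $W-f'(w(\zeta))=o^*(1)$ there. So for functions of $H^1_0(\Om)$ supported in the tube, extended by zero to the bundle,
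\begin{equation}\label{comp}
\|\xi\|=(1+o^*(1))\|\xi\|_0,\qquad Q(\xi,\xi')=Q_0(\xi,\xi')+o^*(1)[\xi][\xi'].
\end{equation}
Choose $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$ and $\e|\nabla\eta_l|\le C\e^{1/2}$, where $\eta_1$ is supported in the tube and equals $1$ for $|\zeta|\le\e^{-1/2}$. Then $W=0$ on $\supp\eta_2$.

On each fibre we decompose
$$\xi=e(y)Z_0+\gamma^{-1/2}X(y)\cdot\nabla w+\xi^\perp,\qquad X=(X',X_N),$$
with $\xi^\perp$ orthogonal to $Z_0$ and $\nabla w$. The three projections commute with rotations of the fibre, and hence with $\nabla_y$. Therefore they are bounded for $[\cdot]$ and orthogonal for $Q_0$, and
\begin{equation}\label{split}
\begin{gathered}
Q_0(\xi)=\big(\e^2\|\nabla e\|^2-\Lambda\|e\|^2\big)+\e^2\|\nabla X\|^2+Q_0(\xi^\perp),\\
Q_0(\xi^\perp)\ge c\,[\xi^\perp]^2 .
\end{gathered}
\end{equation}

Let $P$ be the orthogonal projection onto $\{v_\Xi:\Xi\in\mathfrak X\}$, and put $\tilde L=L+P$. By Lemma \ref{test}(i), $\|v_\Xi\|$ is comparable with $|\Xi|$. By \eqref{rel}, $\e\mapsto W$ is $C^1$ with values in $C(\overline\Om)$. Since $v_\Xi\in T_0^0$, the map $\e\mapsto P$ is also $C^1$, with $\|\pa_\e P\|=O^*(\e^{-2})$.

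\begin{proposition}\label{mono}
Let $\e$ be small, and let $\Phi$ be a $G$-invariant function with $\tilde L\Phi=\mu\Phi$, $\|\Phi\|=1$ and $|\mu|\le\e^3$. Then
$$\langle(\pa_\e\tilde L)\Phi,\Phi\rangle\ge1 .$$
Under the hypothesis of Theorem \ref{T1}(iii), no such $\Phi$ exists.
\end{proposition}

\begin{proof}
{\it Step 1: structure of $\Phi$.} We have $(1-\mu)\langle\Phi,v_\Xi\rangle=-\langle\Phi,Lv_\Xi\rangle$. By Lemma \ref{test}(i),
\begin{equation}\label{eig}
\|L\Phi-\mu\Phi\|=\|P\Phi\|=O^*(\e^M).
\end{equation}
In particular $\e\|\nabla\Phi\|\le C$. Testing with $\eta_2^2\Phi$ gives $\e\|\nabla(\eta_2\Phi)\|+\|\eta_2\Phi\|=o^*(1)$.

Let $\Phi_1=\eta_1\Phi$. By \eqref{eig} and \eqref{comp}, $Q_0(\Phi_1,\xi)=o^*(1)[\xi]$ for every $\xi\in H^1_0(\Om)$ supported in the tube. Decompose $\Phi_1$ as above. Each of its three parts is within $o^*(1)$, in the norm $[\cdot]$, of such a test function. To see this, multiply the first two parts by $\chi_0(4|\zeta|/t_*)$, and for the third subtract these two products from $\Phi_1$. So $Q_0$ is $o^*(1)$ on each part, and \eqref{split} gives
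\begin{equation}\label{str}
\begin{gathered}
\e^2\|\nabla e\|^2=\Lambda\|e\|^2+o^*(1),\qquad\e\|\nabla X\|+[\Phi_1^\perp]=o^*(1),\\
\|e\|^2+\|X\|^2=1+o^*(1).
\end{gathered}
\end{equation}
It follows that the integral of $\e^{-N}(\e^2|\nabla\Phi|^2+\Phi^2)$ outside the core is $o^*(1)$.

{\it Step 2: $e$ is not too small.} By \eqref{eig}, $\langle Lv,\Phi\rangle=O(\e^3)\|v\|$ for all $v\in H^2\cap H^1_0$. Take $v$ from Lemma \ref{test}(ii) with $g=X_N$. This gives $\gamma^{1/2}\|X_N\|^2=o^*(1)$.

By \eqref{eig} and Lemma \ref{test}(i), the projection of $X'$ onto $s\cJ=\cJ$ is $o^*(1)$. Let $Y=J^{-1}X'$. Then
$$JY=X'+o^*(1),\qquad\|Y\|_{H^2}\le C,\qquad\e\|Y\|_{H^3}\le C\e\|X'\|_{H^1}=o^*(1).$$
Lemma \ref{test}(iii) now yields $\iint\Phi_1\,\dot B_Yw_t=o^*(1)$. Since $\|\dot B_Yw_t\|_0=O^*(1)$, the parts $X_N$ and $\Phi_1^\perp$ contribute $o^*(1)$ to this integral, and $eZ_0$ contributes $O^*(1)\|e\|$.

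The derivative of $H_\Psi$ in the direction $Y$ is $-JY+o^*(1)\|Y\|_{H^2}$ in $L^2$. By \eqref{proj}, the part $X'$ therefore contributes
$$\gamma^{1/2}\int_K\langle JY,X'\rangle+o^*(1)=\gamma^{1/2}\|X'\|^2+o^*(1).$$
Hence $\|X\|^2=O^*(1)\|e\|+o^*(1)$. Together with \eqref{str}, this shows that for every $\delta>0$ and small $\e$
\begin{equation}\label{low}
\|e\|\ge c_\delta\e^\delta,\qquad\e^2\|\nabla e\|^2\ge c_\delta\e^{2\delta}.
\end{equation}
Under the hypothesis of Theorem \ref{T1}(iii), the invariant function $e$ is locally constant, which contradicts \eqref{low}.

{\it Step 3: the derivative.} Let $\dot t=\e\pa_\e t$, and let $\beta$ be a smooth function with $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$. Near $K$ define
$$V=(\e\pa_\e F_\Psi)\circ F_\Psi^{-1}+x\cdot\pa_x+\e\,\dot t\,\beta(z_N)\,\pa_{x_N},$$
and cut it off at a fixed distance from $K$. This field is tangent to $\pa\Om$, and $DV=O^*(1)$ everywhere. In the core, $DV$ differs by $o^*(1)$ from the orthogonal projection onto the span of $\pa_{x_1},\dots,\pa_{x_N}$.

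With $\pa_\e$ taken at a fixed point of $\Om$, the function $\e\pa_\e W+V\cdot\nabla W$ equals
$$\big(\e\pa_\e|_{y,z}+\dot t\,\beta(z_N)\,\pa_N\big)W .$$
This is uniformly $o^*(1)$. In the core that follows from \eqref{core}, since the operator annihilates $w_t$ there. Outside the core, \eqref{rel} bounds it by $O^*(1)U^{p-1}=o^*(1)$.

Since $\pa_\e P=(\pa_\e P)P+P(\pa_\e P)$, \eqref{eig} gives $\langle(\pa_\e P)\Phi,\Phi\rangle=o^*(1)$. In the next two formulas, integrals are taken with respect to $\e^{-N}dx$. We have
$$\e\langle(\pa_\e\tilde L)\Phi,\Phi\rangle=\int\big(2\e^2|\nabla\Phi|^2-(\e\pa_\e W)\Phi^2\big)+o^*(1).$$
By \eqref{eig}, $2\langle L\Phi-\mu\Phi,V\cdot\nabla\Phi\rangle=o^*(1)$. Integrate this by parts and subtract it from the last formula. There are no boundary terms, because $V$ is tangent to $\pa\Om$ and $\Phi=0$ there. We obtain
\begin{align*}
\e\langle(\pa_\e\tilde L)\Phi,\Phi\rangle={}&2\e^2\int\big(|\nabla\Phi|^2-DV(\nabla\Phi,\nabla\Phi)\big)\\
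&+\int\dv V\,\big(\e^2|\nabla\Phi|^2+(1-W-\mu)\Phi^2\big)\\
&-\int(\e\pa_\e W+V\cdot\nabla W)\,\Phi^2+o^*(1).
\end{align*}
The third integral is $o^*(1)$. By Step 1, we may replace $\dv V$ by $N$ in the second, which is then $o^*(1)$ by \eqref{eig}. The first term equals
$$2\|\e\nabla_y\Phi_1\|_0^2+o^*(1)\ge2\e^2\|\nabla e\|^2-o^*(1).$$
By \eqref{low} with $\delta$ small, the total is at least $\e$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
Fix an integer $m\ge n+4$, put $p_0=\min(p-1,1)$, and choose $M$ with
$$p_0(M-m-n-1)\ge m+n .$$
Let $\mu_j(\e)$ be the ordered eigenvalues of $\tilde L$ on $G$-invariant functions. They are locally Lipschitz, because $\e^{-2}\tilde L$ is a bounded $C^1$ perturbation of $-\Delta$. Where $\mu_j$ is differentiable, $\mu_j'=\langle(\pa_\e\tilde L)\Phi,\Phi\rangle$ for some normalized eigenfunction $\Phi$. Indeed, if $\Phi_{\e'}$ is a normalized eigenfunction at $\e'$ and $\Phi_{\e'}\to\Phi$ along a sequence $\e'\to\e$, it suffices to divide the identity
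$$(\mu_j(\e')-\mu_j(\e))\langle\Phi_{\e'},\Phi\rangle=\langle(\tilde L_{\e'}-\tilde L_\e)\Phi_{\e'},\Phi\rangle$$
by $\e'-\e$.

Let $d$ be small. By Proposition \ref{mono}, $\mu_j'\ge1$ almost everywhere on $\{\e\in(d/2,d]:|\mu_j|<d^m\}$. Integrating the derivative of $\mu_j$ truncated at $\pm d^m$, we see that this set has measure at most $2d^m$. By comparison with $-(d/2)^2\Delta-C$ and Weyl's law, the set is nonempty for at most $Cd^{-n}$ indices $j$. So, outside a subset of $(d/2,d]$ of measure at most $Cd^{m-n}$,
\begin{equation}\label{gap}
|\mu_j(\e)|\ge\e^m\quad\text{for all }j .
\end{equation}
Under the hypothesis of (iii), \eqref{gap} holds for all small $\e$.

Assume \eqref{gap}. Elliptic estimates on balls of radius $\e$ give, for invariant $\omega$ vanishing on $\pa\Om$,
$$\|\omega\|_\infty+\e\|\nabla\omega\|_\infty\le C\e^{-m-n/2}\|\tilde L\omega\|_\infty .$$
Let $r=\e^{M-m-n-1}$, and consider the map
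$$\omega\mapsto\tilde L^{-1}\big[\e^2\Delta\bar u-\bar u+f(\bar u+\omega)-W\omega\big]$$
on the ball $\|\omega\|_\infty\le r$ of invariant continuous functions. By \eqref{err}, the image of $0$ has norm $o(r)$. Since $f'$ is locally $p_0$-H\"older, the Lipschitz constant is at most $C\e^{-m-n/2}r^{p_0}=o(1)$. So there is a unique fixed point $\omega$, and $u_\e=\bar u+\omega$ satisfies
\begin{equation}\label{close}
\|\omega\|_\infty+\e\|\nabla\omega\|_\infty+\|f'(u_\e)-W\|_\infty\le C\e^{m+n}.
\end{equation}
Moreover
$$-\e^2\Delta u_\e+u_\e-f(u_\e)=-P\omega=v_\Xi$$
for some $\Xi\in\mathfrak X$. By \eqref{kill} and \eqref{close},
$$0=\langle v_\Xi,\e\,\Xi\cdot\nabla u_\e\rangle=(1+o(1))\|v_\Xi\|^2.$$
Hence $v_\Xi=0$, and $u_\e$ solves \eqref{P}.

In the tube we have $\operatorname{dist}(\cdot,K_\e)=(1+o(1))\,\e|\zeta|$, where $q_\e=q_\Psi$ and $t_\e=t_*+\theta$. This gives (i). By the maximum principle, each nodal domain contains a point where $|u_\e|\ge1$. All such points lie in a set $\{|\zeta|\le C\}$. On this set $su_\e>0$, and it has one component for each component of $K$. This gives (ii), with strict positivity coming from the strong maximum principle. Assertion (iii) follows by keeping $m$ fixed.

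In the general case, choose dyadic numbers $d_m$ decreasing to $0$, and use the $m$-th construction on $(d_{m+1},d_m]$. We take $d_m$ so small that, below it, the excluded part of each dyadic interval $(d/2,d]$ has measure at most $d^{m-n-1}$. We also require that the errors in (i), including $\|\Psi\|_{C^m}$, and the error in Theorem \ref{T3}(i) be less than $1/m$. The latter is shown below to tend to zero for each fixed $m$. The union $E$ of the excluded sets has the required size. \qed

\section{Proofs of Theorem \ref{T2} and Theorem \ref{T3}}

\noindent{\bf Proof of Theorem \ref{T2}.}
On the inner boundary $\nu=x/R_1$, so $h=k/R_1>0$ for every $K$. This proves the first assertion.

For (i), take the great sphere in $\R^{k+1}\times\{0\}$ and $G=O(k+1)\times O(n-k-1)$. For (iii), write $\R^n=\R^{k+1}\times\R^{k+1}\times\R^{n-2k-2}$, take the great spheres of the first two factors with opposite signs, and let $G$ be the product of the three orthogonal groups. In both cases the stabilizer of each $y\in K$ contains an element acting as $-I$ on $N_yK$. So there is no nonzero invariant section of $NK$.

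For (ii), the radii of the two factors are $R_1\sqrt{k_l/k}$, and we take $G=O(k_1+1)\times O(k_2+1)\times O(n-k-2)$. The invariant sections are the constant multiples of the unit normal of $K$ in the great $(k+1)$-sphere containing it. On them $J=-2k/R_1^2$.

In all three cases $\cJ=\{0\}$ and $G$ is transitive on each component, so Theorem \ref{T1}(iii) applies. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.}
(i) Let $Q_\e$ be the quadratic form of the linearization at $u_\e$. By \eqref{close}, $Q_\e(\xi)=Q(\xi)+o^*(1)\|\xi\|^2$. Fix a small $\delta>0$, and let $\mathsf n(\lambda)$ be the number of eigenvalues of $-\Delta_K$ below $\lambda$. By Weyl's law,
$$\mathsf n(\lambda)\sim(2\pi)^{-k}|B^k|\operatorname{Vol}(K)\,\lambda^{k/2}.$$

Let $e$ lie in the span of the eigenfunctions with eigenvalue below $(\Lambda-\delta)\e^{-2}$. By \eqref{comp} and \eqref{split},
\begin{equation}\label{neg}
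Q_\e\big(\chi_0(4|\zeta|/t_*)\,eZ_0\big)\le(-\delta+o(1))\|e\|^2 .
\end{equation}
Hence $m(u_\e)\ge\mathsf n((\Lambda-\delta)\e^{-2})$ for small $\e$.

Conversely, suppose $Q_\e(\xi)<0$ and put $\xi_l=\eta_l\xi$. We have
$$Q(\xi)=Q(\xi_1)+Q(\xi_2)+O(\e)\|\xi\|^2,\qquad Q(\xi_2)\ge\|\xi_2\|^2,$$
and $[\xi_1]^2\le Q_0(\xi_1)+C\|\xi_1\|_0^2$. With \eqref{comp}, these imply that $\xi_1\ne0$ and $Q_0(\xi_1)<\delta\|\xi_1\|_0^2$. By \eqref{split}, and Weyl's law for the connection Laplacian on $NK\oplus\R$,
$$m(u_\e)\le\mathsf n((\Lambda+\delta)\e^{-2})+C\delta^{k/2}\e^{-k}.$$
Letting $\e\to0$ and then $\delta\to0$ proves (i).

(ii) Let $G=O(k+1)\times O(n-k-1)$ and fix $m=n+4$. The contraction of Section 4 is defined for all small $\e$ and depends continuously on $\e$. So $\e\mapsto u_\e$ is continuous in $C(\overline A)$, and hence in $H_0^1(A)$. By \eqref{gap} and \eqref{close}, each $u_\e$ is nondegenerate among $G$-invariant functions.

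The subgroup $G'=O(n-k-1)$ fixes $K$ pointwise and also has no nonzero invariant normal section. So the spectral analysis of Section 4 applies with $G'$ and the same $\bar u$. By \eqref{gap} and \eqref{close}, there are arbitrarily small $\e$ for which $u_\e$ is nondegenerate among $G'$-invariant functions. The test functions in \eqref{neg} are $G'$-invariant, so the Morse index in this class tends to infinity. We can therefore find arbitrarily small pairs $\e''<\e'$ of such nondegenerate values with different indices.

Modify $f$ outside $[-2w(0),2w(0)]$ so that $f'$ is bounded and continuous. The energy functionals $I_\e$ are then $C^2$ on the $G'$-invariant subspace of $H^1_0(A)$, and their Hessians are Fredholm with finite Morse index. We use the following case of \cite[Theorem 2.1]{PW}. Suppose that a continuous path of $C^2$ functionals on a separable Hilbert space has $0$ as a critical point, with Fredholm Hessians of finite Morse index. If the Hessians at the endpoints are invertible and have different indices, then critical points bifurcate from $0$ at some interior parameter.

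Applied to $I_\e(u_\e+\cdot)$, this gives a bifurcation point in $(\e'',\e')$. By symmetric criticality the bifurcating critical points solve the modified equation, and by elliptic regularity they converge uniformly to the curve. So they solve \eqref{P}. They are positive, since their negative parts are less than $1$. Near the bifurcation point they are not $G$-invariant, by the implicit function theorem in the $G$-invariant class. Being $G'$-invariant, they are therefore not $O(k+1)$-invariant. \qed

\end{document}
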